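\documentclass[journal,12pt,onecolumn,draftclsnofoot,a4paper]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{restatedthm}{\restatedname}
\newcommand{\restatedname}{}
\newenvironment{restatement}[1]{\renewcommand{\restatedname}{#1}\begin{restatedthm}}{\end{restatedthm}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Gap}{\mathrm{GapCRP}}
\newcommand{\REC}{\mathrm{REC}}

\title{Limits of Polynomial-Time Approximation of the Covering Radius for Linear and LDPC Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

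\begin{document}
\maketitle

\begin{abstract}
The rank of a parity-check matrix approximates the covering radius of a binary linear code of length $N$ within a factor $O(\log N)$, while hardness of approximation has been established only up to $\Omega(\log\log N)$. We close this gap under a hypothesis on blind code reconstruction, the problem of recovering an unknown linear code from noisy codewords. A polynomial-time $o(\log N)$-approximation would reconstruct every code of length $n$, rate at most $1/2$ and relative distance above $1/10$ in polynomial time, from random codewords with an unbounded number $k$ of errors each. The fastest method we know takes time $n^{O(k)}$. Separately, we obtain hardness within $\Omega(\sqrt{\log N})$ from the Dense-Sparse LPN problem at low noise. On the algorithmic side, and with no hypothesis, we approximate the covering radius within $(d_{\mathrm v}+1)/2$ for column weight $d_{\mathrm v}$. This answers a question of Battaglioni and Marinelli on LDPC codes.
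\end{abstract}

\section{Introduction}

The covering radius $\rho(H)$ of the binary linear code with parity-check matrix $H$ is the least $r$ such that every attainable syndrome is a sum of at most $r$ columns of $H$~\cite{CHLL}. It never exceeds $\rank(H)$. Guruswami, Micciancio, and Regev (GMR)~\cite{GMR} showed that the rank overestimates it by a factor at most logarithmic in the length $N$. To our knowledge, no asymptotically better polynomial-time approximation has been found since, and the largest factor proved to be hard is their $\Omega(\log\log N)$.

The situation is similar for low-density parity-check (LDPC) codes. Battaglioni and Marinelli~\cite{BM} proved that the rank is within a factor $d_{\mathrm v}$ of the covering radius when the column weights are at most $d_{\mathrm v}$. When the row weights are at most $d_{\mathrm c}$, the factor is $\alpha_{d_{\mathrm c}}=\Theta(\log d_{\mathrm c})$. They asked whether any factor below $d_{\mathrm v}$ can be achieved. In each case the question is how much an efficient algorithm can gain over the rank. We show that a factor of about two can always be gained. For general codes, we show that gaining more than a constant factor would give a new algorithm for an older problem of coding theory.

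That problem is \emph{blind code reconstruction}~\cite{Val}. A receiver observes noisy codewords of a linear code that it does not know, and must recover the code. We consider the case in which each word has exactly $k$ errors. Without errors, Gaussian elimination suffices. With a known code, information-set decoding~\cite{Prange} corrects $k=O(\log n)$ errors in polynomial time. When the code is unknown and errors are present, neither method applies directly, and we know of no polynomial-time algorithm for any unbounded $k$.

\subsection{Related Work}

McLoughlin~\cite{McL} proved that the exact covering-radius problem is $\Pi_2^{\mathrm P}$-complete. GMR~\cite{GMR} proved that approximation is $\Pi_2^{\mathrm P}$-hard for some constant factor and NP-hard for every constant factor. They also excluded a factor $\Omega(\log\log N)$ unless $\mathrm{NP}\subseteq\mathrm{DTIME}(N^{O(\log\log\log N)})$. Constant-factor hardness persists when all row and column weights are at most three~\cite{BM}. For recent progress on the analogous problem for lattices, see~\cite{BL,Vallentin}.

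Blind reconstruction was studied by Valembois~\cite{Val} and subsequently in~\cite{CT,SHB,CaT}, mostly for the binary symmetric channel. The algorithms of these works search for parity checks by variants of Gaussian elimination and of low-weight codeword search. Dodis, Kalai, and Lovett~\cite{DKL} introduced a related cryptographic problem, in which a sample is either an exact codeword or a uniformly random vector. Our $n^{O(k)}$ algorithm uses linearization, as in the work of Arora and Ge~\cite{AG}.

Three earlier ideas enter our hardness proofs. The first is that a set of vectors close to a subspace has few short sums; this counting argument underlies the study of rigid sets~\cite{APY}. The second is Alekhnovich's use of decoding assumptions to make a low-rank matrix with sparse noise look random~\cite{Ale}. The third is due to Dao and Jain~\cite{DJ}, who introduced Dense-Sparse LPN (learning parity with noise) to build linear maps that lose information on sparse inputs. We are not aware of an earlier application of these ideas to the covering radius. Our algorithm extends to arbitrary binary codes the use of ear decompositions for cycle codes~\cite{SZ,Frank}.

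\subsection{Main Results and Contributions}

Let $\Gap_\alpha$ be the problem of distinguishing $\rho(H)\le r$ from $\rho(H)>\alpha r$, where $\alpha$ may depend on the length $N$. Let $\REC(k)$ be the problem of recovering a code of length $n$ from uniformly random codewords, each with $k$ errors at random positions. The code may be \emph{any} linear code of rate at most $1/2$ and minimum distance greater than $n/10$. Section~\ref{sec:preli} gives formal definitions. We use two forms of the assumption that reconstruction is hard.

\begin{hypothesis}\label{hyp:fpt}
There is no constant $C$ for which a randomized algorithm solves $\REC(k)$ in time $n^C$ for every fixed $k$ and all sufficiently large $n$.
\end{hypothesis}

\begin{hypothesis}\label{hyp:samples}
For some constant $k$, no randomized polynomial-time algorithm solves $\REC(k)$ from $n^8$ samples.
\end{hypothesis}

Both hypotheses concern a search problem, and both are worst-case in the code. Each follows from the corresponding statement for a random code of rate $1/2$.

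\begin{theorem}[Logarithmic hardness]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\alpha\ge1$ be nondecreasing, and suppose that $\Gap_\alpha$ has a randomized polynomial-time algorithm. Then a single randomized polynomial-time algorithm solves $\REC(k)$ from $n^8$ samples, for all sufficiently large $n$ and all
\[
1\le k\le\frac{\log n}{8000\,\alpha(2n^2)}.
\]
\item[(ii)] Under Hypothesis~\ref{hyp:fpt}, $\Gap_\alpha$ has no randomized polynomial-time algorithm for any $\alpha=o(\log N)$. Under Hypothesis~\ref{hyp:samples}, it has none for $\alpha=c\log N$, for some constant $c>0$.
\item[(iii)] Fix $k$, and consider matrices whose row and column weights are at most a given $d$, with $\alpha=(\log d)/(24000k)$. For any fixed $\delta>0$, a polynomial-time algorithm for the instances with $d\le N^\delta$ solves $\REC(k)$ in polynomial time. For any fixed $a\ge1$, a polynomial-time algorithm for the instances with $d\le(\log N)^a$ solves $\REC(k)$ in time $2^{O(n^{2/a})}$. In both cases $n^8$ samples suffice.
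\end{enumerate}
\end{theorem}

Part~(ii) matches the GMR algorithm up to a constant factor. Part~(iii) matches the factor $\Theta(\log d_{\mathrm c})$ of~\cite{BM} for slowly growing weights. A separate assumption gives a smaller factor, which is still exponentially larger than $\log\log N$.

\begin{theorem}\label{thm:ds}
Fix $k\ge3$ and $0<\theta\le1$. If $\Gap_\alpha$ has a randomized polynomial-time algorithm for $\alpha=\theta\sqrt{\log N}/(800k)$, then Dense-Sparse LPN with sparsity $k$, with $\lceil n^{1+\theta}\rceil$ samples and with noise rate at most $2^{\sqrt{\log n}}/n$ has a polynomial-time distinguisher of advantage at least $1/(2n)$.
\end{theorem}

Our third result is unconditional. We write $\Gap_\alpha(d_{\mathrm v},d_{\mathrm c})$ for the restriction to bounded column and row weights, with a dot for an absent bound.

\begin{theorem}\label{thm:alg}
A deterministic polynomial-time algorithm computes, for every $H$, an integer $U$ with
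\[
\rho(H)\le U\le\frac{\rank(H)+\rho(H)}{2}.
\]
Hence $\Gap_{(d_{\mathrm v}+1)/2}(d_{\mathrm v},\cdot)$ and $\Gap_{(\alpha_{d_{\mathrm c}}+1)/2}(\cdot,d_{\mathrm c})$ are in P for $d_{\mathrm v},d_{\mathrm c}\ge3$. In particular, $\Gap_2(3,3)$ and $\Gap_{3.22}(\cdot,3)$ are in P.
\end{theorem}

The corresponding factors in~\cite{BM} are $3$ and $5.43$.

The lower bounds are conditional, and their scope is limited in two ways. First, we have not derived them from $\mathrm P\ne\mathrm{NP}$ or from standard LPN. Hypotheses~\ref{hyp:fpt} and~\ref{hyp:samples} are formulated here, and Theorem~\ref{thm:ds} needs a lower noise rate than those used in~\cite{DJ}. Second, they say nothing new about constant row and column weights.

The proof of Theorem~\ref{thm:main} takes noisy codewords as the \emph{columns} of a parity-check matrix. With $n^2$ such columns the covering radius is $\Omega(n/k)$, whereas uniformly random columns give $O(n/\log n)$. An approximation algorithm therefore detects the presence of a code. The main step turns detection into reconstruction. Adding random multiples of an error-free word to the columns does not change their distribution, so any word that changes the behavior of the algorithm must contain an error. Discarding such words one at a time exposes a parity check.

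\subsection{Paper Organization}

Section~\ref{sec:preli} defines the problems, and Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}. Section~\ref{sec:estimates} collects two estimates of the covering radius. Section~\ref{sec:search} reduces reconstruction to detection, and Section~\ref{sec:hard} deduces Theorem~\ref{thm:main} and examines its hypotheses. Section~\ref{sec:ds} proves Theorem~\ref{thm:ds}. Section~\ref{sec:concl} lists open questions.

\section{Problem Formulation}\label{sec:preli}

\subsection{Notation}

Vectors are columns, logarithms are in base two, and $\wt(x)$ is the Hamming weight. For $J\subseteq[n]=\{1,\ldots,n\}$, we write $x_J$ for the restriction of $x$ to $J$, and $V_J=\{v_J:v\in V\}$. An \emph{information set} of a code $V$ is a set $J$ with $|J|=\dim V$ and $V_J=\F_2^J$. The volume of a Hamming ball is $\Vol(n,t)=\sum_{i\le t}\binom ni$. With $h_2$ the binary entropy function, we use the standard bounds
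\begin{equation}\label{eq:vol}
\Vol(n,t)\le2^{nh_2(t/n)}\quad(t\le n/2),\qquad
\Vol(n,t)\le(en/t)^t\quad(1\le t\le n).
\end{equation}

\subsection{Gap Versions of the Covering-Radius Problem}

An instance of $\Gap_\alpha$ is a matrix $H\in\F_2^{s\times N}$ and an integer $r$. It is a YES instance if $\rho(H)\le r$, and a NO instance if $\rho(H)>\alpha(N)r$. A randomized algorithm must accept YES instances and reject NO instances, each with probability at least $4/5$. Nothing is required of its answer on other inputs. If an estimate $U$ satisfies $\rho(H)\le U\le\alpha\rho(H)$, then comparing $U$ with $\alpha r$ solves $\Gap_\alpha$.

\subsection{Blind Reconstruction}

\begin{definition}[$\REC(k)$]
A linear code $V\subseteq\F_2^n$ is \emph{admissible} if its dimension $m$ is at most $n/2$ and its minimum distance exceeds $n/10$. A \emph{sample} is a vector $v+e$, where $v$ is uniform in $V$ and, independently, $e$ is uniform among the vectors of weight $k$. An algorithm solves $\REC(k)$ if, for every admissible $V$, given $n,m,k$ and independent samples, it outputs a basis of $V$ with probability at least $2/3$.
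\end{definition}

Since $h_2(1/10)<1/2$, a random code of dimension $\lfloor n/2\rfloor$ is admissible with probability $1-2^{-\Omega(n)}$. All statements about algorithms refer to sufficiently large $n$.

\subsection{Dense-Sparse LPN}

Let $S\in\F_2^{n\times M}$ have column weights at most $k$, let $T$ be a binary matrix with $n$ columns, and put $A=TS$. The Dense-Sparse LPN problem with sparsity $k$, $M$ samples and noise rate $\varepsilon$ is to distinguish
\[
(A,\ z^{\mathsf T}A+e^{\mathsf T})\qquad\text{from}\qquad(A,\ u^{\mathsf T}).
\]
Here $z$ and $u$ are uniform, and the entries of $e$ are independent and equal to one with probability $\varepsilon$. In~\cite{DJ}, $T$ is uniform with a constant fraction of $n$ rows, and $S$ is drawn so as to avoid short dependencies among its columns. Theorem~\ref{thm:ds} holds for every distribution of $(T,S)$.

\section{A Polynomial-Time Improvement of the Rank Bound}\label{sec:alg}

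The algorithm enlarges a subspace $W\subseteq\im(H)$, starting from $W=\{0\}$ and $U=0$. A column is \emph{active} if it lies outside $W$. While $W\ne\im(H)$, choose active columns $h_1,\ldots,h_t$ whose classes form a basis of $\im(H)/W$. Let $y$ be the linear functional on $\im(H)$ that vanishes on $W$ and equals one on $h_1,\ldots,h_t$. There are two cases.
\begin{enumerate}
\item[(a)] Some active column $h$ has $y(h)=0$. Then $h$ is congruent modulo $W$ to a sum of $2j\ge2$ of the basis columns. Enlarge $W$ by the span of these $2j$ columns, and increase $U$ by $j$.
\item[(b)] Every active column has $y$-value one. Enlarge $W$ by $h_1$, and increase $U$ by one.
\end{enumerate}
Let $\varphi$ be the number of steps of type~(b). A step of type~(a) raises $\dim W$ by twice the increase in $U$. Hence the final value is
\begin{equation}\label{eq:U}
U=\frac{\rank(H)-\varphi}{2}+\varphi=\frac{\rank(H)+\varphi}{2}.
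\end{equation}

\begin{lemma}\label{lem:ears}
We have $\varphi\le\rho(H)\le U$.
\end{lemma}

\begin{IEEEproof}
Consider a step that replaces $W$ by $W'$. In case~(a), the $2j$ basis columns and $h$ sum to zero modulo $W$. Every class of $W'/W$ is the sum of a subset of these $2j+1$ columns, and also of the complementary subset. It is therefore a sum of at most $j$ columns. In case~(b), every class is a sum of at most one column. Undoing the steps in reverse order writes any syndrome as a sum of at most $U$ columns.

Let $y_1,\ldots,y_\varphi$ be the functionals used in the steps of type~(b), and let $A_i$ be the set of columns active at the $i$th such step. Put $y_{\varphi+1}=0$ and $A_{\varphi+1}=\varnothing$. The sets $A_i$ are strictly decreasing, and $y_i$ restricted to the columns is the indicator of $A_i$. Thus $y_i+y_{i+1}$ is the indicator of $A_i\setminus A_{i+1}$, and these $\varphi$ sets are nonempty and disjoint. Choose one column from each, and let $q$ be their sum. Then $(y_i+y_{i+1})(q)=1$ for every $i$. Every representation of $q$ therefore uses a column from each of the $\varphi$ sets.
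\end{IEEEproof}

\begin{restatement}{Theorem~\ref{thm:alg}}
The algorithm runs in polynomial time and outputs $U$ with $\rho(H)\le U\le(\rank(H)+\rho(H))/2$. This gives the factors $(d_{\mathrm v}+1)/2$ and $(\alpha_{d_{\mathrm c}}+1)/2$ for bounded column and row weights.
\end{restatement}

\begin{IEEEproof}
There are at most $\rank(H)$ steps, each carried out by Gaussian elimination. The inequalities follow from~\eqref{eq:U} and Lemma~\ref{lem:ears}. By~\cite[Sec.~VI]{BM}, column weights at most $d_{\mathrm v}$ imply $\rank(H)\le d_{\mathrm v}\rho(H)$. Likewise, row weights at most $d_{\mathrm c}\ge3$ imply $\rank(H)\le\alpha_{d_{\mathrm c}}\rho(H)$. Here $\alpha_{d_{\mathrm c}}=1/(d_{\mathrm c}p)$, where $p<1/2$ solves $h_2(p)=1/d_{\mathrm c}$, and $\alpha_3<5.43$. Substitution gives the stated factors.
\end{IEEEproof}

\section{Two Estimates of the Covering Radius}\label{sec:estimates}

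All matrices in our reductions have the form $[X\mid I_s]$, so every vector of $\F_2^s$ is an attainable syndrome. The first estimate is a simple case of the classical fact that random codes are good coverings~\cite{CHLL}.

\begin{lemma}[Random columns]\label{lem:random}
Let $X\in\F_2^{s\times M}$ be uniform, and let $r\ge1$ satisfy $\binom Mr\ge2^{3s}$. Then $\rho([X\mid I_s])\le r$ with probability at least $1-2^{-s}$.
\end{lemma}

\begin{IEEEproof}
Fix $q\in\F_2^s$, and let $Y$ count the $r$-subsets of columns of $X$ with sum $q$. Two distinct $r$-subsets have linearly independent incidence vectors, so their sums are independent and uniform. Hence $\operatorname{Var}Y\le\mathbb EY$ and $\mathbb EY\ge2^{2s}$. Chebyshev's inequality gives $\Pr[Y=0]\le2^{-2s}$. A union bound over $q$ completes the proof.
\end{IEEEproof}

\begin{lemma}[Structured columns]\label{lem:volume}
Let $H$ have $s$ rows and rank $s$. Let $Z\subseteq\F_2^s$ be a subspace, and let $D\in\F_2^{s\times t}$. Suppose that every column of $H$ can be written as $z+Da+b$, with $z\in Z$, $\wt(a)\le k_1$ and $\wt(b)\le k_2$. Then
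\[
2^s\le|Z|\,\Vol\bigl(t,k_1\rho(H)\bigr)\,\Vol\bigl(s,k_2\rho(H)\bigr).
\]
\end{lemma}

\begin{IEEEproof}
Every vector of $\F_2^s$ is a sum of at most $\rho(H)$ columns. It thus has the form $z+Da+b$ with $z\in Z$, $\wt(a)\le k_1\rho(H)$ and $\wt(b)\le k_2\rho(H)$. The right-hand side counts these triples.
\end{IEEEproof}

\section{From Detection to Reconstruction}\label{sec:search}

Throughout this section, $n$ is sufficiently large, $1\le k\le(\log n)/1000$, and $V$ is an unknown admissible code of dimension $m$.

\begin{definition}[Detector]\label{def:detector}
An \emph{$(n,k,M)$-detector} is a randomized algorithm that takes a matrix $X\in\F_2^{s\times M}$, for any $s$ with $n/100\le s\le n$, and has the following properties.
\begin{enumerate}
\item[(D1)] It accepts a uniformly random $X$ with probability at least $3/4$.
\item[(D2)] It accepts with probability at most $1/4$ whenever all columns of $X$ lie within distance $k$ of a subspace of dimension at most $s-n/100$.
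\end{enumerate}
\end{definition}

A detector outputs one bit, and its behavior on all other matrices is unrestricted. We show that it nevertheless suffices to recover $V$.

Let $R_0$ be the set of the first $n-\lceil n/20\rceil$ coordinates. A sample $v+e$ is \emph{clean on $J$} if $e_J=0$.

\begin{lemma}\label{lem:clean}
Let $J\subseteq R_0$. A sample is clean on $J$ with probability at least $n^{-1/100}$. Among $\lceil n^{3/2}\rceil$ samples, the restrictions to $J$ of the clean ones span $V_J$ with probability $1-2^{-\Omega(n)}$.
\end{lemma}

\begin{IEEEproof}
The probability that all $k$ errors avoid $R_0$ is
\[
\binom{\lceil n/20\rceil}{k}\Big/\binom nk\ge40^{-k}\ge n^{-1/100}.
\]
By the Chernoff bound, at least $2n$ of the samples are clean with probability $1-2^{-\Omega(n)}$. Errors are independent of codewords, so the restrictions of the clean samples are independent and uniform in $V_J$. A union bound over the hyperplanes of $V_J$ shows that $2n$ such vectors fail to span it with probability at most $2^{m-2n}$.
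\end{IEEEproof}

\subsection{Finding One Parity Check}

\begin{lemma}\label{lem:check}
Let $J\subseteq R_0$ have size $s\ge m+n/100$. Using $O(n^{9/2}\log n)$ calls to an $(n,k,M)$-detector, one can find a nonzero $y\in\F_2^J$ orthogonal to $V_J$, with probability $1-O(n^{-2})$. The procedure uses $O(Mn^{9/2}\log n)$ samples and additional time polynomial in $n$ and $M$.
\end{lemma}

\begin{IEEEproof}
For a subspace $W\subseteq\F_2^J$, form a matrix with $M$ independent columns $x_J+w$, where $x$ is a fresh sample and $w$ is uniform in $W$. Let $f(W)$ be the probability that the detector accepts this matrix.

For $W=\F_2^J$ the matrix is uniform. For $W=\{0\}$ its columns lie within distance $k$ of $V_J$, and $\dim V_J\le s-n/100$. Therefore
\begin{equation}\label{eq:ends}
f(\F_2^J)-f(\{0\})\ge\tfrac12.
\end{equation}
A column is the sum of $e_J$ and an independent uniform element of $V_J+W$. Hence $f(W)$ depends only on $V_J+W$, and in particular
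\begin{equation}\label{eq:invariance}
p\in V_J\quad\Longrightarrow\quad f(W+\langle p\rangle)=f(W).
\end{equation}
Given a basis of $W$, we can estimate $f(W)$ within $1/(10s)$ by $O(n^2\log n)$ independent trials. By Hoeffding's inequality, the estimate fails with probability at most $n^{-5}$.

Draw $\lceil n^{3/2}\rceil$ samples, and let $\mathcal P$ be the list of their restrictions to $J$. While $\mathcal P$ spans $\F_2^J$, repeat the following round.
\begin{enumerate}
\item Choose a basis $p_1,\ldots,p_s$ from $\mathcal P$, and let $W_i=\langle p_1,\ldots,p_i\rangle$ for $0\le i\le s$.
\item Compute estimates $\hat f_i$ of $f(W_i)$ from fresh samples.
\item Find $i$ with $\hat f_i-\hat f_{i-1}>1/(5s)$, and delete $p_i$ from $\mathcal P$. If there is no such $i$, report failure.
\end{enumerate}
When $\mathcal P$ no longer spans $\F_2^J$, output a nonzero $y$ orthogonal to all its elements.

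There are $O(n^{3/2})$ rounds and $O(n^{5/2})$ estimates, so all estimates are accurate with probability $1-O(n^{-5/2})$. Assume that they are. By~\eqref{eq:ends}, $\hat f_s-\hat f_0\ge1/2-1/(5s)>1/5$, so Step~3 finds an index $i$. For this index $f(W_i)\ne f(W_{i-1})$, and~\eqref{eq:invariance} gives $p_i\notin V_J$.

Thus no element of $V_J$ is ever deleted. By Lemma~\ref{lem:clean}, except with probability $2^{-\Omega(n)}$, the final list still contains a spanning set of $V_J$. The output is then orthogonal to $V_J$.
\end{IEEEproof}

\subsection{Recovering the Whole Code}

Lemma~\ref{lem:check} needs $n/100$ more coordinates than the dimension of the code, so it cannot supply every parity check. The missing checks are recovered without the detector.

\begin{proposition}\label{prop:search}
Given an $(n,k,M)$-detector, one can solve $\REC(k)$ with probability $1-o(1)$. The algorithm makes $O(n^{11/2}\log n)$ calls to the detector, and uses $O(Mn^{11/2}\log n)$ samples and additional time polynomial in $n$ and $M$.
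\end{proposition}

\begin{IEEEproof}
The algorithm has four stages.

\emph{Stage 1: a slightly larger code.} Start with $V'=\F_2^{R_0}$. While $\dim V'\ge m+n/100$, choose an information set $J$ of $V'$, obtain $y$ from Lemma~\ref{lem:check}, and replace $V'$ by $\{x\in V':y^{\mathsf T}x_J=0\}$. Since $V'_J=\F_2^J$ and $y\ne0$, each step lowers the dimension by one. Since $y$ is orthogonal to $V_J$, it preserves the inclusion $V_{R_0}\subseteq V'$. After at most $n$ steps, with probability $1-O(1/n)$, we have
\[
V_{R_0}\subseteq V',\qquad\dim V'<m+n/100.
\]

\emph{Stage 2: removing words of small weight.} Start with $R=R_0$. While $V'_R$ contains a nonzero word of weight at most four, remove the support of that word from $R$. Such words are found by exhaustive search. Each step lowers $\dim V'_R$ by at least one.

After $t\le\lceil n/100\rceil$ steps, the number of coordinates outside $R$ is at most
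\[
\lceil n/20\rceil+4t\le0.09n+5<n/10.
\]
Restriction to $R$ is therefore injective on $V$, which gives $m\le\dim V'_R<m+n/100-t$. So $t<n/100$, and the loop ends within this range. At its end, $V'_R$ has minimum distance at least five. The code $V_R$ has dimension $m$ and minimum distance greater than $n/100-5$, which exceeds $k$.

\emph{Stage 3: the code on $R$.} Draw $\lceil n^{3/2}\rceil$ fresh samples, and keep those $x=v+e$ with $x_R\in V'_R$. Equivalently, $e_R\in V'_R$. All samples that are clean on $R$ are kept.

Suppose that $e_R$ has weight $j\ge1$; it is then uniform among the vectors of this weight. If $j\le4$, the sample is not kept. If $j\ge5$, reveal $j-2$ of these error positions, chosen at random. The other two form a uniform pair among the remaining coordinates of $R$. At most one pair completes a word of $V'_R$, because two completions would be at distance at most four. Hence a sample is kept without being clean with probability $O(n^{-2})$.

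With probability $1-O(n^{-1/2})$, the samples kept are exactly the clean ones. By Lemma~\ref{lem:clean}, their restrictions span $V_R$. We now know $V_R$.

\emph{Stage 4: the remaining coordinates.} For each $u\notin R$ there is a unique linear functional $\phi_u$ on $V_R$ with $v_u=\phi_u(v_R)$ for all $v\in V$. The minimum distance of $V_R$ exceeds $k$, so a sample is clean on $R$ if and only if $x_R\in V_R$. Draw $n^3$ fresh samples. With probability $1-o(1)$, at least $2n^2$ are clean on $R$. Arrange $2n^2$ of them in $n$ groups of size $2n$.

For a clean sample, $x_R$ is uniform in $V_R$ and $x_u=\phi_u(x_R)+e_u$. The bit $e_u$ is independent of $x_R$ and equals one with probability $k/(n-|R|)\le20k/n$. For each $u$ and each group, try to solve the $2n$ linear equations $\phi(x_R)=x_u$ for a functional $\phi$ on $V_R$.

A fixed $\phi\ne\phi_u$ satisfies all equations of a group with probability $2^{-2n}$. By a union bound over $\phi$, $u$ and the groups, no wrong solution occurs, except with probability $n^22^{m-2n}$. On the other hand, $\phi_u$ is a solution if no sample of the group has an error at $u$. This happens with probability at least
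\[
(1-20k/n)^{2n}\ge e^{-80k}\ge n^{-1/8}.
\]
The $n$ groups are independent, so with probability $1-o(1)$ every $\phi_u$ is found. Together with $V_R$, these functionals determine $V$.

Only Stage~1 calls the detector, and it dominates the number of samples.
\end{IEEEproof}

\section{Logarithmic Hardness of Approximation}\label{sec:hard}

\subsection{The Covering Radius as a Detector}

\begin{lemma}\label{lem:gap}
Let $n$ be sufficiently large, $n/100\le s\le n$ and $k\ge1$. For $X\in\F_2^{s\times n^2}$, put $H=[X\mid I_s]$ and $r=\lceil3n/\log n\rceil$.
\begin{enumerate}
\item[(i)] If $X$ is uniform, then $\rho(H)\le r$ with probability at least $1-2^{-s}$.
\item[(ii)] If all columns of $X$ lie within distance $k$ of a subspace $Z$ of dimension at most $s-n/100$, then
\[
\rho(H)>\frac{n}{2000k}\ge\frac{\log n}{8000k}\,r.
\]
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(i) Since $r\le n$, we have $\binom{n^2}{r}\ge(n^2/r)^r\ge n^r\ge2^{3s}$, and Lemma~\ref{lem:random} applies.

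(ii) The columns of $I_s$ are also within distance $k$ of $Z$. Lemma~\ref{lem:volume}, with $k_1=0$ and $k_2=k$, gives
\[
\Vol\bigl(n,k\rho(H)\bigr)\ge\Vol\bigl(s,k\rho(H)\bigr)\ge2^{n/100}.
\]
Since $h_2(1/2000)<1/100$, the first bound in~\eqref{eq:vol} forces $k\rho(H)>n/2000$. Finally, $r\le4n/\log n$.
\end{IEEEproof}

\begin{restatement}{Theorem~\ref{thm:main}(i)}
A randomized polynomial-time algorithm for $\Gap_\alpha$ yields one that solves $\REC(k)$ from $n^8$ samples whenever $1\le k\le(\log n)/(8000\,\alpha(2n^2))$.
\end{restatement}

\begin{IEEEproof}
Given $X$, run the algorithm on the pair $(H,r)$ of Lemma~\ref{lem:gap}. The matrix $H$ has at most $2n^2$ columns, so the approximation factor is at most $(\log n)/(8000k)$. By part~(i) of the lemma, a uniform $X$ is accepted with probability at least $\frac45(1-2^{-s})\ge\frac34$. By part~(ii), every matrix in~(D2) gives a NO instance, which is accepted with probability at most $1/5$.

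We thus have an $(n,k,n^2)$-detector. Since $\alpha\ge1$, we also have $k\le(\log n)/1000$. Proposition~\ref{prop:search} now solves $\REC(k)$ from $O(n^{15/2}\log n)\le n^8$ samples. The running time is a polynomial in $n$ that does not depend on $k$.
\end{IEEEproof}

\begin{restatement}{Theorem~\ref{thm:main}(ii)}
Hypothesis~\ref{hyp:fpt} excludes every factor $o(\log N)$, and Hypothesis~\ref{hyp:samples} excludes the factor $c\log N$ for some $c>0$.
\end{restatement}

\begin{IEEEproof}
Let $\alpha=o(\log N)$. Replacing $\alpha$ by its running maximum, we may assume that it is nondecreasing. The upper bound on $k$ in part~(i) then tends to infinity. So one polynomial-time algorithm solves $\REC(k)$ for every fixed $k$, contrary to Hypothesis~\ref{hyp:fpt}.

For the second claim, take $k$ from Hypothesis~\ref{hyp:samples} and $c=1/(24000k)$. Since $\log(2n^2)\le3\log n$, part~(i) applies to this $k$.
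\end{IEEEproof}

\begin{remark}\label{rem:half}
Under Hypothesis~\ref{hyp:samples}, the coefficient $1/2$ of the rank in Theorem~\ref{thm:alg} cannot be made arbitrarily small. Suppose that an efficiently computable estimate satisfies $\rho(H)\le U\le\rank(H)/(4000k)+C\rho(H)$ for a constant $C$. By Lemma~\ref{lem:gap}, accepting when $U\le n/(2000k)$ is a detector for large $n$, and Proposition~\ref{prop:search} solves $\REC(k)$.
\end{remark}

\subsection{Bounded Row and Column Weights}

\begin{restatement}{Theorem~\ref{thm:main}(iii)}
For weights at most $d$ and $\alpha=(\log d)/(24000k)$, a polynomial-time algorithm solves $\REC(k)$ from $n^8$ samples. The running time is polynomial if the algorithm handles $d\le N^\delta$, and $2^{O(n^{2/a})}$ if it handles $d\le(\log N)^a$.
\end{restatement}

\begin{IEEEproof}
The matrix $H$ of Lemma~\ref{lem:gap} has row and column weights at most $d=n^2+1$. For this $d$, we have $\alpha\le(\log n)/(8000k)$. Let $H'$ be the block-diagonal matrix with $t$ copies of $H$. It has the same weights as $H$, it has $N\ge t$ columns, and $\rho(H')=t\rho(H)$.

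Running the algorithm on $(H',tr)$ is therefore an $(n,k,n^2)$-detector, provided that $H'$ is in the class it handles. The choice $t=\lceil d^{1/\delta}\rceil$ ensures $d\le N^\delta$, and the choice $t=2^{\lceil d^{1/a}\rceil}$ ensures $d\le(\log N)^a$. Each call takes time polynomial in $n$ and $t$, and Proposition~\ref{prop:search} applies.
\end{IEE​Eproof}

\subsection{The Complexity of Reconstruction}

The hypotheses leave room for an algorithm whose exponent grows with $k$, and such an algorithm exists.

\begin{proposition}\label{prop:linearization}
For $1\le k\le(\log n)/1000$, $\REC(k)$ can be solved with $n^{O(k)}$ samples and time.
\end{proposition}

\begin{IEEEproof}
Let $L=\Vol(n,k+1)$ and $M=2^{k+1}(L+2)$. Accept $X\in\F_2^{s\times M}$ if no nonzero multilinear polynomial of degree at most $k+1$ vanishes on all its columns. This is a rank computation of size $n^{O(k)}$.

There are at most $2^L$ such polynomials, and each is nonzero at a uniform point with probability at least $2^{-k-1}$. A uniform $X$ is thus rejected with probability at most $2^Le^{-L-2}<1/4$, which proves~(D1).

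For~(D2), let $Z$ be the subspace and $t=\lceil n/100\rceil$. Choose a surjective linear map $\pi:\F_2^s\to\F_2^t$ that vanishes on $Z$. The columns have at most $\Vol(n,k)\le(k+1)n^k/k!$ distinct images under $\pi$. For large $n$, this is less than $(n/200)^{k+1}/(k+1)!\le\binom{t}{k+1}$. Some nonzero multilinear polynomial of degree at most $k+1$ therefore vanishes on these images. Its composition with $\pi$ is a nonzero function of degree at most $k+1$, so $X$ is rejected. The claim follows from Proposition~\ref{prop:search}.
\end{IEEEproof}

This algorithm needs more than $n^{k}$ samples for fixed $k$, so it contradicts neither hypothesis.

For $k=\omega(\log n)$, it is a standard assumption that noisy codewords of a \emph{known} random code of rate $1/2$ are pseudorandom. That assumption makes $\REC(k)$ hard, since uniform samples carry no information about the code. It does not suffice for Theorem~\ref{thm:main}, whose gap is of order $(\log n)/k$. Our hypotheses assert that hiding the code keeps the problem hard for fewer errors.

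The fixed bound on the number of errors per word is also needed. On a binary symmetric channel with $k$ errors per word on average, rare words have many more errors, and Lemma~\ref{lem:gap}(ii) does not apply to them.

\section{Hardness from Dense-Sparse LPN}\label{sec:ds}

We now replace proximity to a subspace by sparsity with respect to a hidden set of vectors, as in the lossy functions of~\cite{DJ}. A shortest representation of a syndrome may use the noisiest columns. We must therefore bound the noise in every column, and this is why the factor drops to $\sqrt{\log N}$.

\begin{restatement}{Theorem~\ref{thm:ds}}
Fix $k\ge3$ and $0<\theta\le1$. A randomized polynomial-time algorithm for $\Gap_\alpha$ with $\alpha=\theta\sqrt{\log N}/(800k)$ gives a polynomial-time distinguisher of advantage at least $1/(2n)$ for Dense-Sparse LPN with $M=\lceil n^{1+\theta}\rceil$ samples and noise rate $\varepsilon\le2^{\sqrt{\log n}}/n$.
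\end{restatement}

\begin{IEEEproof}
Put
\[
\ell=\sqrt{\log n},\qquad s=\lfloor n2^{-2\ell}\rfloor,\qquad r=\left\lceil\frac{3s}{\theta\ell^2}\right\rceil\le\frac{4s}{\theta\ell^2}.
\]
For $X\in\F_2^{s\times M}$, run the algorithm on $(H,r)$ with $H=[X\mid I_s]$. The length is at most $2n^2$, so $\alpha\le\theta\ell/(400k)$ and $\alpha r\le s/(100k\ell)$.

Suppose first that $X$ is uniform. Then $\binom Mr\ge n^{\theta r}\ge2^{3s}$. By Lemma~\ref{lem:random}, the algorithm accepts with probability at least $\frac45(1-2^{-s})$.

Suppose next that the rows of $X$ are independent vectors of the form $z^{\mathsf T}A+e^{\mathsf T}$, for the same $A=TS$. Then $X=DS+E$, where $D\in\F_2^{s\times n}$ and the entries of $E$ are independent with mean $\varepsilon$. Since $\varepsilon s\le2^{-\ell}$, a column of $E$ has weight at least $\lceil3\ell\rceil$ with probability at most $2^{-3\ell^2}=n^{-3}$. With probability at least $1-1/n$, all columns of $E$ thus have weight at most $3\ell$.

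Assume this event, and suppose that $\rho(H)\le s/(100k\ell)$. Apply Lemma~\ref{lem:volume} with $Z=\{0\}$, $k_1=k$ and $k_2=3\ell$. Since $k\ge3$, we obtain
\[
2^s\le\Vol\bigl(n,s/(100\ell)\bigr)\,\Vol(s,s/100).
\]
For large $n$ we have $100e\ell n/s\le2^{3\ell}$. By~\eqref{eq:vol}, the two factors are at most $2^{3s/100}$ and $2^{h_2(1/100)s}\le2^{s/10}$, a contradiction. Hence $\rho(H)>\alpha r$, and the algorithm accepts with probability at most $1/5+1/n$.

The two acceptance probabilities differ by at least $1/2$. Given a challenge $(A,b^{\mathsf T})$, choose $j\in[s]$ uniformly. Generate the first $j-1$ rows of $X$ in the form $z^{\mathsf T}A+e^{\mathsf T}$, use $b^{\mathsf T}$ as row $j$, and choose the remaining rows uniformly. This requires only $A$, and not its factors $T$ and $S$. Averaging over $j$ telescopes, so the resulting distinguisher has advantage at least $1/(2s)\ge1/(2n)$.
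\end{IEEEproof}

At the noise rate $2^{\sqrt{\log n}}/n$, information-set decoding on the parameters of~\cite{DJ} takes time $2^{\Theta(\varepsilon n)}$, which is superpolynomial.

\section{Conclusion}\label{sec:concl}

The rank bound on the covering radius can be nearly halved in polynomial time. For general codes, improving it by more than a constant factor is at least as hard as reconstructing an unknown code from words with an unbounded number of errors. Under the reconstruction hypotheses, the best polynomial-time approximation factor is therefore logarithmic in the length. If reconstruction is subexponentially hard, the factor is logarithmic in the row weight already for polylogarithmic weights.

Two questions remain open. The first is whether hardness within a factor $(\log N)^{\Omega(1)}$ follows from a standard assumption such as LPN or LWE. The second concerns constant weights. Our hard instances have growing weights, and we do not know whether a factor $o(d_{\mathrm v})$ can be achieved for fixed column weight $d_{\mathrm v}$. For row and column weights at most three, the range left open now lies between the NP-hard factor $1882/1881$ of~\cite{BM} and the factor $2$ of Theorem~\ref{thm:alg}.

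\end{document}
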